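# Estimation from adaptively collected data: a necessary and sufficient condition and a universal confidence procedure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a class of regression functions can be estimated at the sampled points if each design point may depend on all earlier responses through an unknown rule. The class and the family of response distributions are essentially arbitrary. We work under the convention of online learning, in which the response means need only fit some member of the class in hindsight. Uniformly consistent estimation is then possible if and only if a new quantity, the confusion dimension, is finite at every scale. This dimension determines the sample size up to a polynomial, and one construction gives confidence sets of vanishing diameter whenever it is finite. The criterion differs from both the Vapnik–Chervonenkis and the Littlestone condition, and it depends on the noise. For two-valued classes with binomial responses the risk has three regimes, of orders $1/n$, $n^{-1/2}$ and $1$ up to logarithms. For norm balls, a second binary observation at each design point changes the criterion, and further observations do not. The sufficiency results also hold for a fixed regression function. They show that current status regression models, including the Cox model, can be estimated under every sequential design if subjects are inspected in pairs, although maximum likelihood fails.

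## 1. Introduction

In the current status model a subject is inspected once, and one learns only whether an event has already occurred. The distribution function of the event time is then a monotone binary regression function. For continuous inspection times its nonparametric maximum likelihood estimator (NPMLE) has a cube-root limit [Groeneboom and Wellner (1992)]. Tang, Banerjee and Kosorok (2012) placed the times on a grid, with ties, and found three limiting regimes. They also gave confidence intervals that do not require knowing which regime produced the design.

In that work the inspection times are independent of the responses. In bioassay and dose finding, the next time or dose is usually chosen after the previous results are seen [Robbins and Monro (1951)]. Isotonic regression remains a standard analysis, with coverage examined by simulation [Oron and Flournoy (2017)]. This raises a broader form of the question of Tang et al.: *for which models can one make inference while knowing nothing about how the design was generated?*

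Much is known about parts of this question. Linear models under sequential designs are treated by Lai and Wei (1982), Khamaru et al. (2021) and Lattimore (2023). For independent sampling, uniform laws of large numbers are characterized by the fat-shattering dimension [Alon et al. (1997)]. For dependent sampling they are characterized by its sequential version, which for sets is the Littlestone dimension [Rakhlin, Sridharan and Tewari (2015); Alon et al. (2021)]. Monotone functions have infinite sequential dimension. For the same reason, the bands of Mineiro and Howard (2023) and Hultberg, Zachariah and Ribeiro (2026) for an averaged distribution function can be trivial on adaptive sequences.

However, the failure of a uniform law rules out only estimators that rely on it. The preprint arXiv:2612.49703 makes this distinction for the recovery of conditional frequencies from adaptive logs. We know of no condition that is necessary and sufficient for the existence of *some* consistent regression estimator.

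We give such a condition here. It concerns *pairs* of functions. A finite set of pairs of values is called confusable if one response can be distributed correctly given either coordinate, although the coordinates differ. Estimation fails exactly when confusable sets can be presented over and over along a decision tree. When they cannot, a duality argument produces martingale tests that the truth passes and that no two distant candidates can both pass.

The scope of the result should be stated at the outset. Sufficiency holds for a fixed regression function and any design. The general necessity statement uses the larger model in which the means are chosen one at a time and must fit a member of the class, up to a vanishing error, at the end. For a fixed regression function we prove necessity only for trees of a product form. These suffice for our current status examples.

Several ingredients have antecedents. The rank argument in Section 4 is that of Littlestone (1988), in the form used by Ben-David, Pál and Shalev-Shwartz (2009). Trees with richer branching appear in Guingona and Hill (2015), Moran et al. (2023) and Raman, Subedi and Tewari (2023). Confusability is analogous to symmetrizability of arbitrarily varying channels [Csiszár and Narayan (1988)].

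Section 2 formulates the problem, and Section 3 states the main results. Section 4 constructs the procedure and proves the characterization. Section 5 treats current status data, and Section 6 concludes. The remaining proofs are in the Appendix.

## 2. Formulation of the problem

Let $\mathcal F$ be a nonempty class of functions from a set $\mathcal X$ to $[0,1]$. We take $\mathcal X$ countable, only to avoid questions of measurability. Let $\{P_a:a\in[0,1]\}$ be probability measures on a space $\mathcal Y$, with $a\mapsto P_a$ continuous in the total variation distance $d_{TV}$. The *binomial model* is $P_a=\mathrm{Bin}(m,a)$, corresponding to cohorts of $m$ subjects. The *Gaussian model* is $P_a=N(a,1)$. Put
$$\rho(a,b)=|a-b|+d_{TV}(P_a,P_b),$$
and let $\mathcal N(r)$ be the smallest size of an $r$-net of $([0,1],\rho)$.

A vector $\theta\in[0,1]^n$ is *$\eta$-compatible* with $X_1,\dots,X_n$ if some $f\in\mathcal F$ has $\rho(\theta_i,f(X_i))\le\eta$ for all $i$. An *$\eta$-process* is a sequence $(X_i,\theta_i,Y_i)_{i\le n}$ with a filtration $(\mathcal G_i)$ such that:

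- $(X_i,\theta_i)$ is $\mathcal G_{i-1}$-measurable;
- $Y_i$ is $\mathcal G_i$-measurable, with conditional law $P_{\theta_i}$ given $\mathcal G_{i-1}$;
- $\theta$ is almost surely $\eta$-compatible with the design.

The process is *classical* if $\theta_i=f(X_i)$ for a nonrandom $f\in\mathcal F$. For monotone functions, a $0$-process requires only that $\theta_i\le\theta_j$ whenever $X_i\le X_j$.

We observe $(X_i,Y_i)_{i\le n}$. With $\|u\|=n^{-1}\sum_i|u_i|$, define
$$R_n(\eta)=\inf_{\hat\theta}\ \sup_{\eta\text{-processes}}E\|\hat\theta-\theta\|.$$
Let $R_n^0$ be the same risk over classical processes, so that $R_n^0\le R_n(0)\le R_n(\eta)$. We call $\mathcal F$ *estimable* if $R_n(\eta_n)\to0$ whenever $\eta_n\to0$.

A *pattern* is a nonempty finite set $S\subset[0,1]^2$. Let $Q$ be a law of $(a,a',Y)$ on $S\times\mathcal Y$. Consider the total variation distance between the law of $(a,Y)$ and the law with the same marginal for $a$ and with $Y\mid a\sim P_a$. Let $\Delta(Q)$ be the sum of this distance and the corresponding one for $(a',Y)$. The pattern is *$(\varepsilon,\delta)$-confusable* if some $Q$ satisfies
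$$E_Q|a-a'|\ge\varepsilon,\qquad \Delta(Q)\le\delta. \tag{2.1}$$

Three examples with $\Delta(Q)=0$ will be used.

**(E1)** For Bernoulli responses, take $S=\{(\frac12-s,\frac12),(\frac12+s,\frac12)\}$. Give both points equal probability and draw $Y\sim P_a$. Then $\varepsilon=s$.

**(E2)** Suppose $u\ne v$ and $P_v\ge cP_u$ with $0<c\le\frac12$. Take $S=\{(u,v),(v,u),(v,v)\}$ and $q=c/(1+c)$. Give each of the first two points probability $q$, with $Y\sim P_u$. At the third point let $Y\sim\{(1-q)P_v-qP_u\}/(1-2q)$. Then $\varepsilon=2q|u-v|$.

**(E3)** Suppose $u\ne v$ and that $P_u,P_v$ are not mutually singular. Take $S=\{u,v\}^2$. Draw $a$ uniformly and $Y\sim P_a$, and let $a'$ be a conditionally independent copy of $a$ given $Y$. Then $\varepsilon>0$.

Finally, a *$\delta$-tree* is a finite rooted tree with all leaves at the same depth, labelled as follows. Each internal node carries a point $x$ and a pattern, and it has one child for each element of the pattern. Each leaf carries a pair $(f,f')\in\mathcal F^2$. Whenever the path to this leaf leaves a node $x$ through the child $(a,a')$, we require
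$$\rho(f(x),a)\le\delta,\qquad\rho(f'(x),a')\le\delta. \tag{2.2}$$

The *confusion dimension* $D(\varepsilon)$ is the supremum of the integers $D\ge1$ for which there is a $(1/D)$-tree of depth $D$ with all patterns $(\varepsilon,1/D)$-confusable. It is $0$ if there are none. By truncation, such a tree for $D$ gives one for every smaller integer.

## 3. Main results

### 3.1. The general case

**Theorem 3.1.** *The class $\mathcal F$ is estimable if and only if $D(\varepsilon)<\infty$ for every $\varepsilon>0$. More precisely, let $\varepsilon\in(0,1]$ and $D=D(\varepsilon)$.*

*(i) Suppose $D<\infty$ and $\eta\le1/(2D+2)$, and put $\mathcal N=\mathcal N(\varepsilon/(2D+2))$. For each $\alpha\in(0,1)$ there is a confidence set that contains $\theta$ with probability at least $1-\alpha$ under every $\eta$-process. Its diameter is almost surely at most*
$$5\varepsilon+C\sqrt{\frac{(D+1)^3\log(2n\mathcal N/\alpha)}{n}},$$
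*where $C$ is universal. The same bound, with $\alpha$ omitted, holds for $R_n(\eta)$.*

*(ii) If $n\le\varepsilon D/4$, then $R_n(1/n)\ge\varepsilon/4$. If $D=\infty$, then $R_n(\eta)\ge\varepsilon/2$ for every $n$ and every $\eta>0$.*

**Remark 3.2.** In the binomial and Gaussian models, $\mathcal N(r)=O(1/r)$. The sample size needed to make $R_n(1/n)$ of order $\varepsilon$ therefore lies between $\varepsilon D$ and $\varepsilon^{-2}(D+1)^3$, up to a logarithm and constant changes of the scale $\varepsilon$. The noise enters the dimension through the one-observation problem (2.1) and the metric $\rho$.

### 3.2. The case of two-valued classes

Suppose all functions take values in $\{a_0,a_1\}$, where $0<a_0<a_1<1$. We write these values as labels $0$ and $1$. Define three numbers:

- $L$ is the Littlestone dimension. It is the largest depth of a complete binary tree of points in which every path of labels is realized by a member of $\mathcal F$.
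- $\tau_3$ is the largest depth of a $0$-tree in which each pattern is $\{01,10,00\}$ or $\{01,10,11\}$.
- $\tau_4$ is the largest depth of a $0$-tree in which each pattern is $\{00,01,10,11\}$.

Directly from the definitions, $\mathrm{VC}(\mathcal F)\le\tau_4\le\tau_3\le L$.

**Theorem 3.3.** *In the binomial model the following hold, with positive constants depending only on $a_0,a_1,m$.*

*(i) If $L<\infty$, then $R_n(0)\le C(L+1)\log(2n)/n$.*

*(ii) If $L=\infty$ and $\tau_3<\infty$, then for all large $n$,*
$$cn^{-1/2}\le R_n^0\le R_n(0)\le C\sqrt{(\tau_3+1)\log(2n)/n}.$$

*(iii) $R_n(0)\ge c$ whenever $n\le\tau_3$. In particular, this holds for all $n$ if $\tau_3=\infty$.*

*In the Gaussian model, $R_n(0)\to0$ if and only if $\tau_4<\infty$.*

**Remark 3.4.** These conditions are all distinct.

- Thresholds on a line have $L=\infty$ and $\tau_3=1$. After the outcome $01$ the two functions are ordered, so $10$ can no longer occur.
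- Half-planes have VC dimension $3$ and $\tau_4=\infty$, since one can bisect in both coordinates at once.
- The Appendix gives a class with $\tau_3=\infty$ and $\tau_4<8$. For this class, $R_n(0)\to0$ under Gaussian noise but not under binomial noise of any fixed cohort size.

### 3.3. The case of replicated binary responses

For real-valued classes in the binomial model, confusability can be replaced by a geometric condition. For $k=2,3$, define a *$k$-way $\varepsilon$-tree* like a $\delta$-tree, with two changes. First, (2.2) becomes $|f(x)-a|\le\varepsilon/10$ and $|f'(x)-a'|\le\varepsilon/10$. Second, each pattern consists of

- two points at Euclidean distance at least $\varepsilon$, if $k=2$;
- three points forming a triangle with all heights at least $\varepsilon$, if $k=3$.

We say that $\mathcal F$ has *finite $k$-way dimension* if, for each $\varepsilon>0$, these trees have bounded depth.

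**Theorem 3.5.** *In the binomial model, put $k=2$ if $m=1$ and $k=3$ if $m\ge2$. If $\mathcal F$ has finite $k$-way dimension, it is estimable. The converse holds if $\mathcal F$ is convex, is closed under $f\mapsto1-f$, and contains a constant other than $1/2$.*

The converse covers norm balls centred at $1/2$, provided the norm is finite on constants and the ball consists of $[0,1]$-valued functions.

### 3.4. The boundary between one and two observations

By Lemma A.1 below, finite two-way dimension is equivalent to finite sequential fat-shattering dimension at all scales. Thus, for norm balls and single binary responses, estimation requires the same condition as a uniform martingale law.

The reason is (E1). A mixture of two Bernoulli laws is again Bernoulli, so a flat function can imitate a jump. With two subjects in a cohort, the jump produces overdispersion and the imitation fails. What remains is (E2), in which two functions vary in different directions. No fixed number of replicates removes that obstruction.

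## 4. A confidence procedure for an unknown design

We first describe a procedure under abstract conditions. Fix $\eta,\delta,\varepsilon\ge0$ and $B\ge1$. Let $\Theta$ be the set of $t\in[0,1]$ within $\rho$-distance $\eta$ of a value of some member of $\mathcal F$.

**(A1)** There are a finite set $G\subset[0,1]$ and a measurable map $r:\Theta\to G$ with $|r(t)-t|\le\varepsilon$. Moreover, $\rho(t,f(x))\le\eta$ implies $\rho(r(t),f(x))\le\delta$.

**(A2)** Some subsets of $G^2$, including the empty set, are declared *safe*. Every $\delta$-tree whose patterns are all unsafe subsets of $G^2$ has depth at most $d<\infty$.

**(A3)** Each safe $S$ has measurable functions $\phi_S,\phi'_S:G\times\mathcal Y\to[-B,B]$ such that, for all $t\in\Theta$,
$$\int\phi_S(r(t),y)\,P_t(dy)\le\varepsilon,\qquad\int\phi'_S(r(t),y)\,P_t(dy)\le\varepsilon. \tag{4.1}$$
Moreover, for $y$ outside a set that is null under every $P_t$,
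$$\phi_S(a,y)+\phi'_S(a',y)\ge|a-a'|-\varepsilon\qquad\text{for all }(a,a')\in S. \tag{4.2}$$
For $S=\emptyset$ we take both functions to be zero.

For nonempty $V\subset\mathcal F^2$, let $\operatorname{rk}(V)$ be the largest depth of a tree as in (A2) whose leaf pairs all lie in $V$. Put $\operatorname{rk}(\emptyset)=-1$. For $g=(a,a')\in G^2$, let $V_{x,g}$ consist of the pairs in $V$ that satisfy (2.2). Define
$$S(V,x)=\{g\in G^2:\operatorname{rk}(V_{x,g})=\operatorname{rk}(V)\},\qquad S(\emptyset,x)=\emptyset.$$
*This set is always safe.* Otherwise we could place $x$ and $S(V,x)$ at a new root and obtain a tree for $V$ of depth $\operatorname{rk}(V)+1$.

An *update list* $e$ specifies at most $d$ distinct times in $\{1,\dots,n\}$ and an element of $G^2$ for each. There are $J\le(1+n|G|^2)^d$ lists. Given $e$, put $V_1=\mathcal F^2$. If $e$ specifies $g$ at time $i$, put $V_{i+1}=(V_i)_{X_i,g}$; otherwise put $V_{i+1}=V_i$. Write $S_i^e=S(V_i,X_i)$. For a compatible vector $\vartheta$, define
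$$T(\vartheta)=\max_e\ \max\Big\{\sum_{i=1}^n\phi_{S_i^e}(r(\vartheta_i),Y_i),\ \sum_{i=1}^n\phi'_{S_i^e}(r(\vartheta_i),Y_i)\Big\}.$$
The confidence set is
$$\mathcal C=\Big\{\vartheta\ \eta\text{-compatible}:\ T(\vartheta)\le n\varepsilon+B\sqrt{2n\log(2J/\alpha)}\Big\}. \tag{4.3}$$

**Proposition 4.1.** *Under (A1)–(A3), every $\eta$-process satisfies $P(\theta\in\mathcal C)\ge1-\alpha$. Almost surely,*
$$\operatorname{diam}\mathcal C\le5\varepsilon+CB\sqrt{(d+1)\log(2n|G|/\alpha)/n},$$
*with $C$ universal. The same bound, with $\alpha$ omitted, holds for $R_n(\eta)$.*

**Proof.** For a fixed list $e$, the set $S_i^e$ depends only on $X_1,\dots,X_i$. Hence it is $\mathcal G_{i-1}$-measurable. By (4.1), each summand in $T(\theta)$ has conditional mean at most $\varepsilon$. The Azuma–Hoeffding inequality and a union bound over the $2J$ sums give the coverage.

Now let $\vartheta,\vartheta'\in\mathcal C$, and let $f,f'$ witness their compatibility. Put $g_i=(r(\vartheta_i),r(\vartheta_i'))$. Build a list recursively by updating with $g_i$ exactly when $g_i\notin S(V_i,X_i)$. By (A1), the pair $(f,f')$ remains in every $V_i$, so the rank stays nonnegative. Each update lowers the rank. There are therefore at most $d$ updates, and the list is one of those used in $T$.

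At all other times (4.2) applies to $g_i$. Consequently,
$$\sum_i|r(\vartheta_i)-r(\vartheta'_i)|\le T(\vartheta)+T(\vartheta')+n\varepsilon+(2B+1)d.$$
Using (4.3) and allowing for rounding, we obtain
$$\|\vartheta-\vartheta'\|\le5\varepsilon+2B\sqrt{2\log(2J/\alpha)/n}+(2B+1)d/n.$$
This gives the diameter bound if $d\le n$. If $d>n$, that bound is trivial.

For an estimator, take $\alpha=1/n$ and report the first vector of $r(\mathcal C)\subset G^n$ in a fixed ordering. Report zero if $\mathcal C$ is empty. The event $\theta\notin\mathcal C$ adds at most $1/n$ to the risk. ∎

The test functions in (A3) exist whenever the pattern is not confusable.

**Lemma 4.2.** *Let $\delta>0$, and suppose $S\subset G^2$ is a pattern that is not $(\varepsilon,\delta)$-confusable. There are measurable $u,u':G\times\mathcal Y\to[0,1]$ such that (4.2) holds for*
$$\phi_S(a,y)=\delta^{-1}\Big\{u(a,y)-\int u(a,z)P_a(dz)\Big\}$$
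*and the function $\phi'_S$ defined in the same way from $u'$.*

**Proof.** Let $\mu=\sum_{j\ge1}2^{-j}P_{t_j}$, with $(t_j)$ dense in $[0,1]$. By continuity, $\mu$ dominates every $P_t$. Consider laws $Q$ on $S\times\mathcal Y$ whose $Y$-marginal is dominated by $\mu$, and put
$$H(Q;u,u')=E_Q\{|a-a'|-\phi_S(a,Y)-\phi'_S(a',Y)\}.$$
The variational formula for total variation gives
$$\min_{u,u'}H(Q;u,u')=E_Q|a-a'|-\Delta(Q)/\delta\le\varepsilon.$$
For the inequality, note that $E_Q|a-a'|<\varepsilon$ if $\Delta(Q)\le\delta$. If $\Delta(Q)>\delta$, the difference is negative.

The function $H$ is affine in $Q$ and in $(u,u')$. It is weak\*-continuous in $(u,u')$, which ranges over a weak\*-compact convex subset of $L^\infty(\mu)^{2|G|}$. Under these conditions the minimax theorem of Fan (1953) allows the minimum over $(u,u')$ and the supremum over $Q$ to be interchanged. So a single pair $(u,u')$ has $H(Q;u,u')\le\varepsilon$ for all $Q$.

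Take $Q$ concentrated on one element of $S$, with an arbitrary $\mu$-density for $Y$. This gives (4.2) for $\mu$-almost every $y$. ∎

The next result shows that a deep confusable tree defeats every procedure.

**Proposition 4.3.** *If there is a $\delta$-tree of depth $n$ whose patterns are all $(\varepsilon,\delta)$-confusable, then*
$$R_n(\delta)\ge\varepsilon/2-n\delta.$$
*Suppose in addition that $\delta=0$ and that one law $Q$ serves at every node. Suppose also that, at each leaf, $f$ depends only on the first coordinates along the path and $f'$ only on the second. Then $R_n^0\ge\varepsilon/2$.*

**Proof.** Let $\mathbf Q$ be the law of the following walk from the root. At step $i$, let $X_i$ be the point at the current node. Draw $(a_i,a_i',Y_i)$ from that node's law $Q$ in (2.1), and move to the child $(a_i,a_i')$.

Define a second law $\mathbf P$ by changing each step. Draw $a_i$ from its $Q$-marginal, then $Y_i$ from $P_{a_i}$, and then $a_i'$ from its $Q$-conditional law given $(a_i,Y_i)$. Choose the version of this conditional law so that $(a_i,a_i')$ always belongs to the pattern.

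Under $\mathbf P$, setting $\theta_i=a_i$ gives a $\delta$-process, with compatibility witnessed by the first function at the final leaf. Each step differs from that of $\mathbf Q$ by at most $\delta$ in total variation. Hence $d_{TV}(\mathbf P,\mathbf Q)\le n\delta$. Define $\mathbf P'$ symmetrically, with $\theta_i=a_i'$.

We may assume that an estimator takes values in $[0,1]^n$. Then
$$E_{\mathbf P}\|\hat\theta-a\|+E_{\mathbf P'}\|\hat\theta-a'\|\ge E_{\mathbf Q}\|a-a'\|-2n\delta\ge\varepsilon-2n\delta.$$
This proves the first claim.

Under the additional conditions, the $a_i$ are i.i.d. under $\mathbf P$ and can be drawn in advance. They determine $f$, so $\mathbf P$ is a mixture of classical processes. The same holds for $\mathbf P'$. ∎

**Proof of Theorem 3.1.** For (i), put $\delta=1/(D+1)$. Let $G$ be a smallest $(\varepsilon\delta/2)$-net for $\rho$, and let $r$ round to a nearest point. Since $\eta\le\delta/2$, (A1) holds.

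Call a subset of $G^2$ safe if it is not $(\varepsilon,\delta)$-confusable. The definition of $D$ gives (A2) with $d=D$. Lemma 4.2 gives (4.2) with $B=D+1$. The integrals in (4.1) are at most
$$d_{TV}(P_t,P_{r(t)})/\delta\le\varepsilon.$$
Proposition 4.1 now proves (i).

For (ii) with $D<\infty$, truncate a tree of depth $D$ to depth $n$, and apply Proposition 4.3 with $\delta=1/D\le1/n$. If $D=\infty$, there are trees of depth $n$ for arbitrarily small $\delta$, and we let $\delta\to0$. Parts (i) and (ii) together give the equivalence. ∎

## 5. Application to current status data

Suppose cohort $i$ has $m$ subjects, a rational inspection time $t_i\in(0,1)$ and a covariate $z_i$. The covariates lie in a countable subset of a compact metric space $\mathcal Z$. Both $t_i$ and $z_i$ may depend on all earlier data. The response is the number of subjects whose event has occurred.

Let $\Psi$ be an equicontinuous family of functions from $[0,1]\times\mathcal Z$ to $[0,1]$, and consider
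$$\mathcal F_\Psi=\{(t,z)\mapsto\psi(F(t),z):\ \psi\in\Psi,\ F\text{ nondecreasing with values in }[0,1]\}.$$
The ordinary current status model has $\psi(u,z)=u$. The Cox model with bounded covariates and coefficients has $\psi(u,z)=1-(1-u)^{\exp(\beta^\top z)}$. Proportional odds models and bounded Lipschitz covariate effects are also covered.

**Theorem 5.1.**

*(i) If $m\ge2$, then $\mathcal F_\Psi$ is estimable. In particular, $R_n^0\to0$.*

*(ii) If $m=1$, the ordinary current status model has $R_n^0\ge1/4$ for every $n$.*

*(iii) For every $m$, the class of functions $\{F_1(t_1)+F_2(t_2)\}/2$, with $F_1,F_2$ nondecreasing and $[0,1]$-valued, has $\inf_nR_n^0>0$.*

*(iv) For every $m$, the NPMLE in the ordinary model is inconsistent under some classical process.*

All four parts apply to a fixed regression function. Ties in the inspection times thus decide whether consistent estimation under every design is possible. They suffice for one monotone argument and do not suffice for two.

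The negative results use bisection, and so need a grid whose size is exponential in $n$. Part (i) places no restriction on the resolution of the grid.

## 6. Concluding discussion

We have characterized estimability from adaptively collected data by a dimension that combines a one-observation problem with the depth of a tree. Three questions remain.

*A fixed regression function.* Finite confusion dimension always implies $R_n^0\to0$. In a general tree, the function at a leaf may depend on branches selected by the noise, so Proposition 4.3 need not apply to $R_n^0$. We have not characterized $R_n^0\to0$ for all classes, and we do not claim that the criterion is the same.

*Rates and computation.* Theorem 3.1 is tight only up to a polynomial. The procedure (4.3) requires ranks of subclasses, and we make no claim about its computational cost.

*Known designs.* Our lower bounds compare two processes with different design rules. A statistician who knows the rule may be able to estimate more classes.

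## Appendix: Proofs

A *minor* of a complete $b$-ary tree is obtained by choosing a node as root, then one node at or below each of its children, and so on. The leaves of the minor must be leaves of the original tree. A minor of any labelled tree considered above is again a tree of the same kind. The following lemma is a standard type of Ramsey argument; compare Alon et al. (2019).

**Lemma A.1.** *Colour the leaves of a complete $b$-ary tree of depth $\kappa D$ with $\kappa$ colours. Then some minor of depth $D$ has leaves of one colour. The same statement holds for colourings of the internal nodes.*

**Proof.** Let $r_j(u)$ be the largest depth of a minor of colour $j$ at or below $u$. In the leaf case, put $r_j(u)=-1$ if there is none.

The vector $r(u)$ dominates the vector at each child. If the children's vectors are not all equal, $\sum_jr_j(u)$ exceeds the smallest of their sums. If they are all equal, some coordinate increases at $u$. In the leaf case every nonnegative coordinate does, and in the node case the coordinate given by the colour of $u$ does.

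At a leaf the sum is $1-\kappa$ in the leaf case and $0$ in the node case. At the root it therefore exceeds $\kappa(D-1)$, and some $r_j$ is at least $D$. ∎

We also use the following consequence, called *refinement*. Suppose each point $x$ gives a colouring of the leaves with at most $\kappa$ colours. Then sufficiently deep trees have minors of any prescribed depth in which, below each child of each node $x$, the colouring given by $x$ is constant. To see this, apply the lemma below each child of the root and repeat. Depths $n_0=0$ and $n_{D+1}=\kappa n_D+1$ suffice.

**Proof of Theorem 3.3.** Write $P_0,P_1$ for the two response laws.

*Part (i).* Ben-David, Pál and Shalev-Shwartz (2009) construct at most $(n+1)^L$ label sequences $e$, with $e_i$ a function of $X_1,\dots,X_i$, such that every realizable labelling equals one of them. Choose the sequence of largest likelihood.

Let $p_0,p_1$ be the probability mass functions, and put $A=\sum_y\sqrt{p_0(y)p_1(y)}<1$. For each $e$, the product
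$$\prod_{i}A^{-1\{e_i\ne\theta_i\}}\sqrt{p_{e_i}(Y_i)/p_{\theta_i}(Y_i)}$$
has mean one. The chosen sequence has likelihood at least that of $\theta$. By Markov's inequality, it makes more than $\{L\log(n+1)+s\}/\log(1/A)$ errors with probability at most $e^{-s}$. Integrating over $s$ gives (i).

*Upper bound in (ii).* Apply Proposition 4.1 with $G=\{a_0,a_1\}$ and $\eta=\delta=\varepsilon=0$. Declare a set of label pairs $(b,b')$ safe if it is contained in $\{b\le b'\}$, in $\{b\ge b'\}$ or in $\{b\ne b'\}$. An unsafe set contains one of the two patterns defining $\tau_3$, so we may take $d=\tau_3$.

Choose a bounded function $\psi$ with $\int\psi\,dP_b=b$ for $b=0,1$. On $\{b\le b'\}$ use
$$\phi(b,y)=\psi(y)-b,\qquad\phi'(b',y)=b'-\psi(y).$$
On $\{b\ge b'\}$ use their negatives. On $\{b\ne b'\}$ use
$$\phi(b,y)=\phi'(b,y)=(2b-1)\{b-\psi(y)\}.$$
These functions are centred, and in each case $\phi(b,y)+\phi'(b',y)=|b-b'|$. This gives (A3).

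*Lower bound in (ii).* If $L=\infty$, then for every $K$ there are points $x_1,\dots,x_K$ and members of $\mathcal F$ whose labels at $x_i$ are $1\{i\ge j\}$, for $j=1,\dots,K$ [Alon et al. (2019), after Shelah and Hodges]. For $K$ large, bisection among these points realizes any label sequence $b_1,\dots,b_n$, with the $i$th design point depending only on the earlier labels. One member of $\mathcal F$ has label $1$ at all the points.

In the first process, draw the $b_i$ independently in advance, with $P(b_i=0)=q$, and let $Y_i\sim P_{b_i}$. In the second, all true labels are $1$. After observing $Y_i$, the second process draws $b_i$ from the conditional law that it has in the first process, and continues the bisection accordingly. Both processes are mixtures of classical ones.

The Kullback–Leibler divergence between the two laws of $(b_i,Y_i)_{i\le n}$ is at most $nq^2\chi^2(P_0\,\|\,P_1)$. With $q=c'n^{-1/2}$ and $c'$ small, their total variation distance is at most $1/4$. For large $n$, under the first law at least $nq/2$ of the $b_i$ vanish with probability at least $3/4$. The two risks therefore sum to at least $(a_1-a_0)q/4$.

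*Part (iii).* The two binomial laws have full support. So (E2) applies to both patterns defining $\tau_3$, and Proposition 4.3 with $\delta=0$ gives the claim.

*The Gaussian model.* If $\tau_4=\infty$, apply (E3) and Proposition 4.3. If $\tau_4<\infty$, declare every proper subset of $\{0,1\}^2$ safe, so that $d=\tau_4$. The tests above handle sets that omit $10$ or $01$.

For a set that omits $00$, fix $\varepsilon>0$ and choose a half-line $A$ with $P_1(A)\le\varepsilon P_0(A)/2$. Take $\phi'=\phi$, where
$$\phi(1,y)=\frac{1_A(y)-P_1(A)}{P_0(A)},\qquad\phi(0,y)=1-\frac{1_A(y)}{P_0(A)}.$$
These functions are bounded and centred. Their sum is at least $1-\varepsilon$ on $01$ and $10$, and at least $-\varepsilon$ on $11$. Sets that omit $11$ are symmetric. Proposition 4.1 gives $\limsup_n R_n(0)\le5\varepsilon$ for every $\varepsilon>0$. ∎

**The example in Remark 3.4.** Let $\mathcal X$ be the set of finite words over $\{1,2,3\}$. For an infinite word $w$ and $k\in\{1,2\}$, give $f_{w,k}$ label $1$ at $x$ exactly when $xk$ is a prefix of $w$. The tree of words, with leaf pairs $(f_{w,1},f_{w,2})$, has the pattern $\{10,01,00\}$ at every node. Thus $\tau_3=\infty$.

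Suppose $\tau_4\ge8$. Lemma A.1 gives a minor of depth two with leaf pairs $(f_{w,k},f_{w',k'})$, for fixed $k$ and $k'$. At its root $x$, take the child $11$ if $k\ne k'$, and the child $10$ if $k=k'$. At every leaf below this child, $w$ begins with $xk$ and $w'$ does not.

At the next point $\tilde x$ the first function takes both labels, which forces $\tilde x$ to begin with $xk$. The second function then has label $0$ at $\tilde x$ for all these leaves, a contradiction.

**Proof of Theorem 3.5.** *Sufficiency.* We show that a confusable pattern contains a pattern of the required geometric kind. Let $Q$ satisfy (2.1).

If $m=1$, then $|E_Q(a-a')|\le2\delta$. A pattern of diameter $w$ therefore has $\varepsilon\le2\delta+\sqrt2\,w$. For $\delta\le\varepsilon/20$, it contains two points at distance at least $\varepsilon/2$.

Let $m\ge2$, and put $U=Y/m$ and $W=Y(Y-1)/\{m(m-1)\}$. Both take values in $[0,1]$, and under $P_a$ their means are $a$ and $a^2$. Suppose the pattern lies in a strip of width $w$. After possibly exchanging the coordinates, there is a function $\lambda:[0,1]\to[0,1]$ with $|a'-\lambda(a)|\le w$ on the pattern. Since $\Delta(Q)\le\delta$,
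$$|E_Q\,a'(U-a)|\le2\delta+w,\qquad|E_Q\,a'(U-a')|\le2\delta.$$
Comparing $E_Qa^2$ and $E_Qa'^2$ with $E_QW$ also gives $|E_Q(a^2-a'^2)|\le2\delta$. The identity $(a-a')^2=a^2-a'^2+2a'(a'-a)$ now yields
$$\varepsilon^2\le E_Q(a-a')^2\le10\delta+2w.$$
Hence $w\ge\varepsilon^2/4$ when $\delta\le\varepsilon^2/80$.

Choose two points of the pattern at maximal distance, and a third point farthest from the line through them. The third point is at distance at least $\varepsilon^2/8$ from this line. That distance is the least height of the triangle, because it is the height on the longest side.

If $D(\varepsilon)=\infty$, keeping only these children therefore produces arbitrarily deep $k$-way trees at a fixed scale. Theorem 3.1 proves sufficiency.

*Necessity.* Suppose there are arbitrarily deep $k$-way $\varepsilon$-trees. Fix $0<\delta\le\varepsilon/100$, and partition $[0,1]^2$ into squares of side at most $\delta$. Refine according to the square containing $(f(x),f'(x))$, and replace the points of each pattern by the centres of the corresponding squares.

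Each point moves by less than $\varepsilon/4$. The least height of a triangle is the width of the narrowest strip containing it. So all distances, or all heights, remain at least $\varepsilon/2$. By Lemma A.1 for internal nodes, we may also assume that every node has the same pattern.

Suppose $k=3$, and let $\lambda_1,\lambda_2$ be the barycentric coordinates of two vertices of this triangle. Their gradients have norm at most $2/\varepsilon$, and their values at $(\frac12,\frac12)$ are at most $3/\varepsilon$ in absolute value. The class $\mathcal F-\frac12$ is convex and symmetric, and it contains a constant $c_0>0$. Thus, with $s=c_0\varepsilon/7$, the functions
$$g=\tfrac12+s\lambda_1(f,f'),\qquad g'=\tfrac12+s\lambda_2(f,f')$$
belong to $\mathcal F$.

Replace each leaf pair by $(g,g')$. Since $\rho(a,b)\le(m+1)|a-b|$, this gives arbitrarily deep $(m+1)\delta$-trees with the pattern
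$$\{(\tfrac12+s,\tfrac12),\ (\tfrac12,\tfrac12+s),\ (\tfrac12,\tfrac12)\}.$$
By (E2), this pattern is $(\varepsilon',0)$-confusable for some $\varepsilon'>0$ that does not depend on $\delta$. Letting $\delta\to0$ shows that $D(\varepsilon')=\infty$.

If $k=2$, take $\lambda_1$ affine with values $\pm\frac12$ at the two points and gradient parallel to the segment joining them. Take $\lambda_2=0$. The same argument applies, with (E1) in place of (E2). ∎

**Proof of Theorem 5.1.** *Part (i).* By Theorem 3.5, it suffices to exclude arbitrarily deep three-way $\varepsilon$-trees. Suppose they exist, and fix a representation of each leaf pair as $(\psi(F,\cdot),\psi'(F',\cdot))$.

The family $\Psi$ is totally bounded and uniformly equicontinuous. By Lemma A.1, we may assume that $\psi$ varies by at most $\varepsilon/10$ in supremum norm across the leaves, and likewise $\psi'$. Divide $[0,1]$ into $M$ intervals on each of which every $\psi(\cdot,z)$ varies by at most $\varepsilon/10$. Let $j(t)$ and $j'(t)$ index the intervals containing $F(t)$ and $F'(t)$. After refinement, each child of a node $(t,z)$ determines the pair $(j(t),j'(t))$.

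The three children determine three distinct pairs. Indeed, two leaves with the same pair have function values within $\varepsilon/5$ in each coordinate. Leaves below different children differ in some coordinate by at least $\varepsilon/\sqrt2-\varepsilon/5>\varepsilon/5$.

Now descend the tree. At a node $(t,z)$, the time $t$ cannot have occurred earlier on the path, since the pair would then already be determined. Consider the pairs already recorded at the nearest times to the left and to the right of $t$. One of the three children has a pair different from both. By monotonicity, that pair differs from every pair recorded so far. Follow this child.

The recorded pairs are distinct and form a chain in $\{1,\dots,M\}^2$. Such a chain has at most $2M-1$ elements. This bounds the depth, a contradiction.

*Parts (ii) and (iii).* For signs $b_1,\dots,b_n$, define
$$x_i(b)=\tfrac12-\sum_{j<i}b_j2^{-j-1},\qquad v(b)=x_{n+1}(b). \tag{A.1}$$
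Then $x_i(b)$ depends only on the earlier signs, and $x_i(b)-v(b)$ has sign $b_i$.

For (ii), use (E1) with $s=1/2$. Take the design points $x_i(b)$ and the leaf functions $f(t)=1\{t\ge v(b)\}$ and $f'\equiv1/2$. The second part of Proposition 4.3 gives $R_n^0\ge1/4$.

For (iii), use (E3) with the values $1/4$ and $3/4$. Take the design points $(x_i(b),x_i(b'))$ and the leaf functions
$$f=\tfrac14+\tfrac12\,1\{t_1\ge v(b)\},\qquad f'=\tfrac14+\tfrac12\,1\{t_2\ge v(b')\}.$$
Both belong to the additive class, and the second part of Proposition 4.3 applies again.

*Part (iv).* Let $F\equiv1/2$ on $(0,1)$. Use the design (A.1), with $b_i=1$ if $Y_i>m/2$ and $b_i=-1$ otherwise. Every cohort with observed proportion above $1/2$ then lies to the right of all the others.

The NPMLE is the isotonic regression of these proportions. It therefore fits the two groups separately, preserves the sum in each, and stays on the same side of $1/2$ as the data in each. Its error is exactly
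$$n^{-1}\sum_i|Y_i/m-\tfrac12|,$$
which converges to a positive constant. ∎

## References

Alon, N., Ben-David, S., Cesa-Bianchi, N. and Haussler, D. (1997). Scale-sensitive dimensions, uniform convergence, and learnability. *J. ACM* **44** 615–631.

Alon, N., Ben-Eliezer, O., Dagan, Y., Moran, S., Naor, M. and Yogev, E. (2021). Adversarial laws of large numbers and optimal regret in online classification. In *Proc. STOC*.

Alon, N., Livni, R., Malliaris, M. and Moran, S. (2019). Private PAC learning implies finite Littlestone dimension. In *Proc. STOC*.

Ben-David, S., Pál, D. and Shalev-Shwartz, S. (2009). Agnostic online learning. In *Proc. COLT*.

Csiszár, I. and Narayan, P. (1988). The capacity of the arbitrarily varying channel revisited: positivity, constraints. *IEEE Trans. Inform. Theory* **34** 181–193.

Fan, K. (1953). Minimax theorems. *Proc. Natl. Acad. Sci. USA* **39** 42–47.

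Groeneboom, P. and Wellner, J. A. (1992). *Information Bounds and Nonparametric Maximum Likelihood Estimation*. Birkhäuser, Basel.

Guingona, V. and Hill, C. D. (2015). On a common generalization of Shelah's 2-rank, dp-rank, and o-minimal dimension. *Ann. Pure Appl. Logic* **166** 502–525.

Hultberg, B., Zachariah, D. and Ribeiro, A. H. (2026). Anytime valid confidence bands for distribution functions. arXiv:2610.36149.

Khamaru, K., Deshpande, Y., Lattimore, T., Mackey, L. and Wainwright, M. J. (2021). Near-optimal inference in adaptive linear regression. arXiv:2107.02266.

Lai, T. L. and Wei, C. Z. (1982). Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. *Ann. Statist.* **10** 154–166.

Lattimore, T. (2023). A lower bound for linear and kernel regression with adaptive covariates. In *Proc. COLT*, PMLR **195** 2095–2113.

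Littlestone, N. (1988). Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. *Machine Learning* **2** 285–318.

Mineiro, P. and Howard, S. R. (2023). Time-uniform confidence bands for the CDF under nonstationarity. arXiv:2302.14248.

Moran, S., Sharon, O., Tsubari, I. and Yosebashvili, S. (2023). List online classification. In *Proc. COLT*.

Oron, A. P. and Flournoy, N. (2017). Centered isotonic regression: point and interval estimation for dose-response studies. arXiv:1701.05964.

Rakhlin, A., Sridharan, K. and Tewari, A. (2015). Sequential complexities and uniform martingale laws of large numbers. *Probab. Theory Related Fields* **161** 111–153.

Raman, V., Subedi, U. and Tewari, A. (2023). A combinatorial characterization of supervised online learnability. Preprint.

Robbins, H. and Monro, S. (1951). A stochastic approximation method. *Ann. Math. Statist.* **22** 400–407.

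Tang, R., Banerjee, M. and Kosorok, M. R. (2012). Likelihood based inference for current status data on a grid: a boundary phenomenon and an adaptive inference procedure. *Ann. Statist.* **40** 45–72.

*Two histograms can match a full adaptive log.* Preprint, arXiv:2612.49703.
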